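\documentclass{amsart}
\usepackage{geometry,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{se}[thm]{}
\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\kk{\mathbf{k}}
\def\ev{\mathop{\mathrm{ev}}\nolimits}
\def\ord{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Deformation parameters of ASM-curves]{The deformation parameters of Artin-Schreier-Mumford curves:\\ a quadratic recursion and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The curve $(x^q-x)(y^q-y)=\lambda$ has a Schottky group that depends on one parameter $t$. We compute $t$ from $\lambda$ by an explicit sequence of quadratic equations. We deduce that the hyperderivatives of $\lambda(t)$ generate a field of finite transcendence degree only for $q=2$. For odd $q$, at least $(1-\log 2/\log q)r$ of the first $r$ hyperderivatives are algebraically independent.
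\end{abstract}

\maketitle

\section*{Introduction}

A Mumford curve can be given by an equation or by a Schottky group. In genus one, the two descriptions are linked by a modular function. Such a function has a product expansion, it can be inverted by a fast algebraic iteration (classically, the arithmetic-geometric mean), and it satisfies a differential equation of order three. We ask which of these features persist in a family of higher genus.

Let $K\supseteq\F_q$ be a complete non-archimedean field of characteristic $p$, and let $t\in K$ with $0<|t|<1$. For $u\in\F_q$, consider the transformations
$$\varepsilon_u(z)=z+u,\qquad \tau(z)=t/z,\qquad \varepsilon'_u=\tau\varepsilon_u\tau .$$
The commutators $[\varepsilon_u,\varepsilon'_v]$ generate a Schottky group $\Gamma$ of rank $(q-1)^2$. It uniformizes an \emph{Artin-Schreier-Mumford (ASM) curve}
$$X_\lambda:\ (x^q-x)(y^q-y)=\lambda,$$
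cf.\ \cite{CKK1}. The problem of relating $\lambda$ to $t$ was raised in \cite{CK}. Cornelissen, Kato and Kontogeorgis \cite[7.3, 8.1]{CKK2} wrote $\lambda(t)$ as an infinite product over the free group $\Gamma$ and showed that it is holomorphic. They also voiced the expectation that relations of this kind are not algebraic.

Our first main theorem (cf.\ \ref{main1}) removes the group from the formula. We have $t=\lim w_n$, where
$$w_1=\lambda,\qquad (w_{n+1}-\lambda^{q^n})^2=w_nw_{n+1},\qquad |w_{n+1}|=|\lambda| .$$
The equations are quadratic whatever the genus, and $|t-w_n|\le|\lambda|^{q^n}$.

It follows that $\lambda\in\F_p[[t]]$. Define the hyperderivatives $\lambda^{[i]}$ by $\lambda(t+X)=\sum\lambda^{[i]}X^i$, put $\kk=\overline{\F}_p$, and set
$$d(r):=\operatorname{trdeg}_{\kk(t)}\kk\bigl(t,\lambda,\lambda^{[1]},\dots,\lambda^{[r-1]}\bigr),\qquad \alpha:=\frac{\log2}{\log q}.$$
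Transcendence of $\lambda$ is the statement $d(1)=1$. Our second main theorem (cf.\ \ref{main2}) says that $d(r)$ is \emph{bounded if and only if $q=2$}, and that
$$d(r)\ge(1-\alpha)\,r\qquad\text{for all $r$, if $q$ is odd.}$$
For odd $q\ge7$, there is no algebraic differential equation of order three at all (cf.\ \ref{noade}). We expect that $d(r)=r$ for all $r$ when $q$ is odd, but we prove this only in an initial range, which includes all $r<\log_2q$. By linear disjointness, $d(r)$ is unchanged if $\kk$ is replaced by any other field of characteristic $p$. Since $t\mapsto t_0$ embeds $\F_p((t))$ in $K$, the results also hold for the values at any point $0<|t_0|<1$, over $\F_p(t_0)$.

For general Schottky groups, Masdeu and Xarles \cite{MX} evaluate theta products in polynomial time by an analytic iteration. The closest transcendence result is Voloch's theorem on the Tate period \cite{Vol} (see also Thakur \cite{Tha}), which applies to $q=2$. For the Carlitz period, Denis \cite{Den} proved the independence of the first $p$ hyperderivatives and Maurischat \cite{Mau} that of all of them. We borrow Denis's idea of treating a period by Mahler's method (cf.\ \cite{Pel}), and the matrix product in \S\ref{sec-eval} is modelled on the trivializations used in \cite{ABP}. The Frobenius equations behind the Carlitz period are linear. Ours is quadratic, and $\alpha$ measures the resulting growth of degrees.

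\section{Heights}

We first collect some elementary estimates. Let $L$ be an extension of $\kk(\mu)$ of finite degree $\delta$. The \emph{height} $h(\Sigma)$ of a finite set $\Sigma\subset L$ is $1/\delta$ times the degree of the least effective divisor that bounds the poles of all its elements. It does not depend on $L$. For $G\in XL[[X]]$, let $h_R(G)$ be the height of the set of coefficients of $X,\dots,X^R$. Throughout, constants implied by $\ll$ depend only on $q$ and $R$.

\begin{lem}\label{heights}
\begin{enumerate}
\item For $a\in L^*$, we have $v(a)\le\delta h(a)$ at every place $v$, and $h(\phi(a))=\deg\phi\cdot h(a)$ for $\phi\in\kk(X)$ regular at $a$.
\item The polynomials of degree $\le D$ in $\Sigma$ over $\kk$ have height $\le Dh(\Sigma)$. They form a $\kk$-space of dimension $\le1+D\delta h(\Sigma)$.
\item We have $h_R(G_1\circ\dots\circ G_n)\le R\sum h_R(G_i)$. If $G$ is invertible for composition, then $h_R(G^{-1})\ll h_R(G)$.
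\item If $a,w\in\kk((t))$ and $w$ is separable algebraic over $\kk(a)$, then $w^{[i]}\in\kk(w,a,\dots,a^{[i]})$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are standard facts on divisors. For (3), substitution of $G$ acts on $L[X]/X^{R+1}$ by a matrix whose entries are polynomials of degree $\le R$ in the coefficients of $G$. The coefficients of $G^{-1}$ are fixed polynomials in those of $G$ and in $1/G'(0)$. Part (4) is Hensel's lemma applied to $w(t+X)$.
\end{proof}

\section{The elliptic case}

We start with $q=2$, where everything is classical.

\begin{prop}\label{tate}
Let $q=2$, and define $s$ by $s+s^{-1}=t^{-1}$, $|s|<1$. Then $\lambda=s\prod_{n\ge1}(1-s^n)^{24}$, and $d(r)=1$ for all $r\ge1$.
\end{prop}

\begin{proof}
The element $\varepsilon_1\varepsilon_1'$ has a matrix with eigenvalues $s^{\pm1}$, and its square generates $\Gamma$. So $X_\lambda$ is the Tate curve of period $s^4$. With $u=\lambda x/(x+1)$ and $v=uy$, its equation reads $v^2+uv=u^3+\lambda^2u$, which has $j$-invariant $\lambda^{-4}$. Modulo $2$, we have $j=1/\Delta$ for the modular discriminant $\Delta=\sum c_ns^n$. This gives $\lambda=\Delta(s)$.

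The $i$-th hyperderivative of $\lambda$ with respect to $s$ is $s^{-i}\sum\binom ni c_ns^n$, and $\binom ni$ mod $2$ is periodic in $n$. Restricting the expansion of $\Delta$ to a union of residue classes gives a modular form $f$ of weight $12$ and some level. Hence $f/\Delta$ and $j$ satisfy a polynomial relation with coprime integer coefficients, and $f$ mod $2$ is algebraic over $\F_2(\lambda)$. By the chain rule, $d(r)=d(1)$. Finally, $s$ is transcendental over $\kk(j)$ by \cite{Vol}.
\end{proof}

\section{Coordinates on ASM-curves}

Let $E=\{\varepsilon_u\}$ and $E'=\{\varepsilon_u'\}$, let $N_1=E*E'$ be the group they generate, and let $\Omega$ be the set of ordinary points of $\Gamma$. We normalize $x$ and $y$ as in \cite[7.2]{CKK2}. Thus they are $\Gamma$-invariant meromorphic functions on $\Omega$, and for $u\in\F_q$:
\begin{itemize}
\item $x-u$ has its zeros, of order $q$, on $\Gamma u$, and its poles, all simple, on $N_1\infty$;
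\item $y-u$ has its zeros, of order $q$, on $\Gamma(t/u)$, and its poles, all simple, on $N_10$.
\end{itemize}
Comparing divisors and one value gives $x(z+u)=x(z)+u$ and $y(z)=x(t/z)$. Put $\xi=x^q-x$ and $\eta=y^q-y$, so that $\xi\eta=\lambda$.

\begin{lem}\label{annulus}
We have $|\lambda|=|t|$. On the annulus $|t|<|z|<1$, the function $\xi$ is a coordinate with $|\xi|=|z|$, and
$$z+\sum_{n\ge0}\xi^{q^n}=\varphi(\eta),\qquad \frac tz+\sum_{n\ge0}\eta^{q^n}=\varphi(\xi)$$
for a power series $\varphi$ that converges on the open unit disk.
\end{lem}

\begin{proof}
Let $U\ni\infty$ be the set where $|z-u|>|t|$ for all $u\in\F_q$. For $u\neq0$, the map $\varepsilon_u'$ sends $\{|z|>|t|\}$ into $\{|z|=|t|\}$, and $\varepsilon_u$ sends $\{|z|<1\}$ into $\{|z|=1\}$. By induction on reduced words, $\gamma U\cap U=\emptyset$ for $\gamma\in N_1-E$, and $N_10\cap U=\emptyset$. So $U\subset\Omega$, and on $U$ the function $\xi$ has no zeros and $x$ has only the pole $\infty$.

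The function $Z=z^q-z$ identifies $U/E$ with the disk $|Z|>|t|$. Now $x-z$ is $E$-invariant with at most a simple pole at $\infty$, so it is holomorphic on this disk. Hence $\xi/Z$ is a unit on the disk with value $1$ at $\infty$. It follows that $|\xi|=|Z|$ and that $1/\xi$ is a coordinate on the disk.

On the annulus, $Z$ is a coordinate with $|Z|=|z|$. So $|\xi|=|z|$ and $|\eta|=|t/z|$ there, whence $|\lambda|=|t|$. Thus $\eta=\lambda/\xi$ identifies $U/E$ with the open unit disk, and $z-x$ is a power series in $\eta$. On the annulus, $x+\sum\xi^{q^n}$ equals its own $q$-th power, so it is constant. This proves the first identity, and $z\mapsto t/z$ gives the second.
\end{proof}

\section{Evaluation of $t(\lambda)$}\label{sec-eval}

\begin{thm}\label{main1}
Set $w_1=\lambda$, and let $w_{n+1}$ be the unique root of absolute value $|\lambda|$ of
$$(w_{n+1}-\lambda^{q^n})^2=w_nw_{n+1}.$$
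Then $|t-w_n|\le|\lambda|^{q^n}$. In particular,
$$t=\lim_{n\to\infty}w_n=\lambda\prod_{n\ge1}\Bigl(1-\frac{\lambda^{q^n}}{w_{n+1}}\Bigr)^{-2}.$$
\end{thm}

\begin{proof}
We construct a matrix on the annulus that, after a unipotent correction, extends to either side. Lemma \ref{annulus} will force its determinant to vanish.

Put $T=1/t$. For $|c|<1$, the map $e\mapsto e-c/e$ is an isometry of the disk $|e-1|<1$ that moves each point by $|c|$. So this disk contains a unique sequence $(e_n)_{n\ge1}$ with
\begin{equation}\label{en}
e_n=e_{n+1}-T\lambda^{q^n}/e_{n+1},\qquad \lim e_n=1 .
\end{equation}
Define $e_0$ by the same recursion. Set $\xi_n=\xi^{q^n}$, $\eta_n=T\eta^{q^n}$ and
$$C_n=\mat1{-\xi_n/e_{n+1}}{-\eta_n/e_{n+1}}1,\qquad \Psi=\lim_{N\to\infty}C_N\cdots C_1C_0 .$$
The limit is uniform on closed subannuli. Since $\det C_n=e_n/e_{n+1}$, we have $\det\Psi=e_0$.

For fixed $N$, define $H_N=\operatorname{diag}(e_N,1)$ and $H_n=\bigl(\begin{smallmatrix}1&\xi_n\\0&1\end{smallmatrix}\bigr)H_{n+1}C_n$ for $n<N$. We claim that $H_n$ is a polynomial in $\eta_n$ with constant term $\bigl(\begin{smallmatrix}e_n&*\\0&1\end{smallmatrix}\bigr)$. Assume this for $n+1$. The constant term of $H_{n+1}$ contributes
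$$\mat1{\xi_n}01\mat{e_{n+1}}b01C_n=\mat{e_n-b\eta_n/e_{n+1}}b{-\eta_n/e_{n+1}}1 .$$
The other terms of $H_{n+1}$ are divisible by $\eta_n^2$. They get multiplied by $\xi_n$ at most twice in the upper right entry and at most once elsewhere. As $\xi_n\eta_n$ is constant, the claim follows.

The same argument applies after interchanging the two basis vectors, and $\xi_n$ with $\eta_n$. Let $N\to\infty$ and expand in Laurent series in $\xi$. We find that
$$\Psi_-=\mat1{\sum\xi_n}01\Psi\quad\text{and}\quad\Psi_+=\mat10{\sum\eta_n}1\Psi$$
have no positive and no negative powers of $\xi$, respectively. By Lemma \ref{annulus},
$$(1,-z)\,\Psi=(1,-\varphi(\eta))\,\Psi_-=z\,(T\varphi(\xi),-1)\,\Psi_+ .$$
Let $\psi$ be an entry of this row and $|\psi|_\rho$ its norm on $|\xi|=\rho$. The second expression shows that $|\psi|_\rho$ is non-increasing in $\rho$, and the third that $|\psi|_\rho/\rho$ is non-decreasing. So $\psi=0$. Hence $e_0=\det\Psi=0$, that is, $te_1^2=\lambda$.

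By (\ref{en}), the numbers $w_n=te_n^2$ satisfy the stated equations, and $|w_n|=|\lambda|$. The second root $\lambda^{2q^n}/w_{n+1}$ is smaller. Finally, $w_{n+1}-w_n=2\lambda^{q^n}-\lambda^{2q^n}/w_{n+1}$ gives the error bound, and the product telescopes.
\end{proof}

\begin{cor}
We have $t=\lambda+2\lambda^q-\lambda^{2q-1}+\dots\in\lambda\,\F_p[[\lambda^{q-1}]]$. Hence $\lambda(t)\in t\,\F_p[[t^{q-1}]]$ is an isometric automorphism of the open unit disk.
\end{cor}

\begin{proof}
Write $w_{n+1}=w_nb^2$ with $b=e_{n+1}/e_n$. Then $b^2-b=c$ for $c=\lambda^{q^n}/w_n$, so $b=1+c-c^2+\dots\in\F_p[[c]]$. Now use induction on $n$.
\end{proof}

\section{A function of two variables}

From now on $K=\kk((t))$. We separate the roles of $\lambda$ and $T$ in (\ref{en}).

\begin{se}
Let $\mathcal R$ be the ring of series $\Phi=\sum\Phi_j(T)\mu^j\in\kk[T][[\mu]]$ with $\deg\Phi_j-j$ bounded above. Put $(\sigma\Phi)(\mu,T)=\Phi(\mu^q,T)$, and let $\Phi^{[i]}$ denote the hyperderivatives with respect to $T$. Iterating
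$$f_1=(\sigma f_1)^2-\mu T(\sigma f_2)^2,\qquad f_2=\sigma f_1\cdot\sigma f_2$$
from $f_1=f_2=1$ converges $\mu$-adically to a solution. Each iterate is a polynomial over $\F_p$ in the quantities $\mu^{q^n}T$ ($n\ge0$), with constant term $1$ and degree $\le2^n$ in the $n$-th. So $f_1$ and $f_2$ are units of $\mathcal R$. Moreover, each of their monomials $\mu^jT^i$ satisfies
\begin{equation}\label{growth}
i\le\sum_{n\ge0}\min(2^n,jq^{-n})\le6j^{1/\beta},\qquad \beta:=\log_2(2q)=1+1/\alpha ,
\end{equation}
as one sees by splitting the sum at the last $n$ with $(2q)^n\le j$.

The quotient $e=f_1/f_2$ satisfies $e=\sigma e-\mu T/\sigma e$. Hence $M:=T/e^2$ satisfies
\begin{equation}\label{FE}
\mu M=\kappa(\mu\,\sigma M),\qquad \kappa(u):=\frac{u}{(1-u)^2}.
\end{equation}
For $n\ge1$, let $\ev_n:\mathcal R\to K$ be the homomorphism $\mu\mapsto\lambda^{q^n}$, $T\mapsto1/t$. Uniqueness in (\ref{en}) gives $\ev_n(e)=e_n$. So Theorem \ref{main1} says that $\ev_n(M)=1/w_n$ is \emph{algebraic} over $\kk(\lambda)$.

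For $P\in\kk[Y_1,\dots,Y_R]$, write $P\langle M\rangle=P(M^{[1]},\dots,M^{[R]})$.
\end{se}

\begin{lem}\label{nonvan}
There is a constant $C=C(R)$ with the following property. If $\deg P\le D$ and $\ord_\mu P\langle M\rangle\le a$, then $\ev_n(P\langle M\rangle)\ne0$ whenever $q^n>CD(a+2)^{1/\beta}$.
\end{lem}

\begin{proof}
For $i\le R$, the series $f_1^{R+2}M^{[i]}$ is a fixed polynomial in $T$ and the hyperderivatives of $f_1$ and $f_2$. By (\ref{growth}), $\Phi=f_1^{(R+2)D}P\langle M\rangle$ satisfies $\deg\Phi_j\le CD(1+j)^{1/\beta}$. Let $j_0\le a$ be its order. For $j>j_0$, we have $1+j\le(j-j_0)(a+2)$, so $\deg\Phi_j<(j-j_0)q^n$. Thus the $j$-th term of $\ev_n\Phi$ has $t$-adic order $>j_0q^n$, while the $j_0$-th term has order $\le j_0q^n$.
\end{proof}

\section{Values at roots of unity}

To use Lemma \ref{nonvan}, we need a bound on the order of $P\langle M\rangle$. We get it by specializing $T$ to a root of unity, where all the $M^{[i]}$ become algebraic.

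\begin{se}\label{setup}
Let $Q=q^\ell$ and $\zeta\in\F_Q^*$. For $i\in\Z/\ell$, set $u_i=\mu M(\mu^q,\zeta^{q^{-i}})=\zeta^{q^{-i}}\mu+\cdots$. Since $M$ has coefficients in $\F_p$, equation (\ref{FE}) gives
$$u_{i-1}=\phi(u_i),\qquad \phi(u):=\mu^{1-q}\kappa(u)^q .$$
The map $\phi$ has degree $2q$ and fixes $0$. So the field $F=\kk(\mu,u_0)$ contains all $u_i$ and has degree $\le(2q)^\ell\le Q^2$ over $\kk(\mu)$. From $2q\,h(u_i)\le h(u_{i-1})+q-1$ we get $h(u_i)\le1$.

Write
$$M(\mu,\zeta(1+X))=m_0+B(X),\qquad B=\sum_{i\ge1}m_iX^i .$$
Then $m_i=\zeta^iM^{[i]}(\mu,\zeta)\in\F_Q[[\mu]]$, with $m_0\in F$ and $m_1\ne0$. By (\ref{FE}), we have $\sigma^iB=G_i\circ\sigma^{i+1}B$, where
$$G_i=\mu^{-q^i}\bigl(\kappa(u_i^{q^i}+\mu^{q^i}X)-\kappa(u_i^{q^i})\bigr).$$
Let $B^{(Q)}$ be $B$ with its coefficients raised to the power $Q$. Since $\sigma^\ell B=B^{(Q)}$, we obtain an equation of Lang's type:
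\begin{equation}\label{lang}
B=G\circ B^{(Q)},\qquad G=G_0\circ\dots\circ G_{\ell-1}=c_1X+c_2X^2+\dots\in F[[X]] .
\end{equation}
Thus $m_i-c_1m_i^Q$ is a fixed polynomial in $c_2,\dots,c_i,m_1^Q,\dots,m_{i-1}^Q$. So $F_i=F(m_1,\dots,m_i)$ is separable of degree $\le Q$ over $F_{i-1}$.

The invertible solutions of (\ref{lang}) are the $B\circ g$ with $g\in X\F_Q[[X]]$ invertible. Hence $\bigcup F_i$ is Galois over $F$, and its Galois group is a group $\mathcal G$ of such series $g$ under composition. The degree $N_R:=[F_R:F]$ is the order of $\mathcal G$ modulo $X^{R+1}$.
\end{se}

\begin{prop}\label{mult}
There is a $\kk$-space $V\subset\kk[Y_1,\dots,Y_R]$ of dimension $N_R$, consisting of polynomials of degree $\le RQ$, such that $\ord_\mu P\langle M\rangle\ll N_RQ^3$ for all non-zero $P\in V$.
\end{prop}

\begin{proof}
We have $h_R(G_i)\ll q^i$, so $h_R(G)\ll Q$. By induction on $i\le R$, (\ref{lang}) gives $Qh(m_i)\le h(m_i)+O(Q)$, and so $h(m_i)\ll1$. Let $V$ consist of the polynomials of degree $<[F_i:F_{i-1}]$ in each $Y_i$. For non-zero $P\in V$, the value of $P\langle M\rangle$ at $T=\zeta$ is a non-zero element of $F_R$ of height $\ll Q$. Apply Lemma \ref{heights}(1) with $\delta\le N_RQ^2$.
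\end{proof}

It remains to show that $N_R$ is large. We will use the following observation twice:
\begin{itemize}
\item[$(*)$] Suppose $\gamma^Q-\gamma\in L$ with $L\supseteq\F_Q$, and let $\gamma+\mathcal A$ be the set of conjugates of $\gamma$ over $L$. If the trace to $\F_p$ vanishes on $\mathcal A$, then $\gamma^Q-\gamma=\omega^p-\omega$ with $\omega\in L$.
\end{itemize}
Indeed, take $\omega=\gamma+\gamma^p+\dots+\gamma^{Q/p}$.

\begin{prop}\label{odd}
If $p$ is odd and $\F_q(\zeta)=\F_Q$, then $N_R=(Q-1)Q^{R-1}$.
\end{prop}

\begin{proof}
We study the ramification at a place where the cycle $(u_i)$ meets the critical point $-1$ of $\kappa$. As $u_0$ is not constant, $F$ has a place $v$ with $v(1+u_0)>0$.

Suppose $v(u)\neq0$ and $|v(u)|\ge(q-1)|v(\mu)|$. Then $v(\phi(u))\ge(q-1)|v(u)|>|v(u)|$, so $u$ is not periodic. Since $v(u_{-1})=(1-q)v(\mu)$, this forces $v(\mu)=0$. It then shows that all $u_i$, and hence all $1-u_i$, are units at $v$.

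On the residue classes of the $u_i$, we have $v(\phi(u)-\phi(u'))\ge q\,v(u-u')$. The $u_i$ are distinct and periodic, so their residues are distinct, and $1+u_i$ is a unit for $i\ne0$. Also, $u_0=\lim_n\phi^{n\ell}(-1)$ lies in the completion of $\kk(\mu)$, so $v$ is unramified over $\kk(\mu)$. As $u_0/\mu$ is a $q$-th power, $du_0/d\mu=u_0/\mu$ is a unit. Therefore $v(1+u_0)=1$.

We have $\kappa^{[1]}=(1+u)/(1-u)^3$ and $\kappa^{[2]}=(2+u)/(1-u)^4$. Hence
$$v(c_1)=1,\qquad v(c_2)=0,\qquad v(c_3)\ge0 .$$
From $m_1^{Q-1}=1/c_1$, we see that $F_1/F$ is totally ramified at $v$ of degree $Q-1$, and that $m_1$ has a simple pole there. Now $\tilde B=B/m_1$ satisfies $\tilde B=\tilde G\circ\tilde B^{(Q)}$ with
$$\tilde G=X+c_2m_1^{2Q-1}X^2+c_3m_1^{3Q-1}X^3+\cdots .$$
The map $\chi(X+aX^2+bX^3+\cdots)=(a,b-a^2)$ turns composition into addition, so $\chi(\tilde B)-\chi(\tilde B)^{(Q)}=\chi(\tilde G)$. The components of $\chi(\tilde G)$ have poles of order $2Q-1$ and $4Q-2$. Every non-trivial $\F_Q$-combination of them thus has a pole of order prime to $p$, and is not of the form $\omega^p-\omega$ in $F_1$. By $(*)$, $\chi$ maps $\{g\in\mathcal G:g'(0)=1\}$ onto $\F_Q^2$.

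The commutator of $X+aX^{i+1}+\cdots$ and $X+bX^{j+1}+\cdots$ is $X\pm(i-j)abX^{i+j+1}+\cdots$ (cf.\ \cite{Cam}). For $n\ge3$, one of the pairs $(i,j)=(n-1,1)$, $(n-2,2)$ has $p\nmid i-j$. By induction, $\mathcal G$ contains an element $X+aX^{n+1}+\cdots$ for every $n\ge1$ and $a\in\F_Q$.
\end{proof}

\begin{prop}\label{even}
Let $p=2$, $q\ge4$ and $R=2^J$ with $J\ge1$. For every $\ell$, there is $\zeta\in\F_Q^*$ with $N_R\gg Q^{J/2}$.
\end{prop}

\begin{proof}
Put $Z=X^2$. As $M/T$ is a square, $m_0+B=m_0(1+X)(1+\gamma Z+\cdots)$, where the last factor is a series in $Z$. So each $g\in\mathcal G$ has the form $1+g=(1+X)U_g(Z)$. If $U_g=1+aZ+\cdots$, then $g$ sends $\gamma$ to $\gamma+a$. Let $\mathcal A_n$ be the group of those $a$ for which some $U_g$ equals $1+aZ^n+O(Z^{n+1})$. Then $N_R\ge\prod_{2n\le R}|\mathcal A_n|$.

\emph{Step 1: expansion at $\mu=\infty$.} Put $y_i=u_i/(1+u_i)$. By (\ref{FE}), $\gamma=\sigma\gamma+y_0^2$, so $\gamma+\gamma^Q=\sum_{i<\ell}y_i^{2q^i}$.

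In terms of $y=u/(1+u)$, we have $\phi(u)=\mu^{1-q}(y^2+y)^q$. Fix an embedding over $\kk$ of $\overline{\kk(\mu)}$ in $\overline{\kk((\pi))}$ such that
$$\mu^{q-1}=y_*^{q-1}(1+y_*)^{q+1},\qquad y_*:=\pi^{1-2q}.$$
Then $y=y_*$ is a fixed point of $\phi$. Introduce a coordinate $\theta$ by
$$y=y_*+\delta,\qquad \delta=(1+y_*)\frac{\pi\theta}{1+\pi\theta}.$$
In this coordinate, $\phi$ becomes
$$\theta\mapsto\pi^{-1}(1+y_*)\mu^{1-q}(\delta^2+\delta)^q\ \in\ \theta^{2q}+\pi^2\,\kk[\theta][[\pi]] .$$
Hence $\phi^\ell$ has one fixed point $\theta\equiv\vartheta$ mod $\pi^2$ in $\kk[[\pi]]$ for each $\vartheta\in\F_{(2q)^\ell}$. By counting, these are all its fixed points other than $u=0$. So
$$y_i=\pi^{1-2q}+\vartheta_i\pi^{2-2q}+\vartheta_i^2\pi^{3-2q}+\cdots,\qquad \vartheta_{i-1}=\vartheta_i^{2q},$$
and distinct $\zeta$ give distinct $\vartheta_0$.

\emph{Step 2: $|\mathcal A_1|\gg Q^{1/2}$ for some $\zeta$.} Suppose $c\in\F_Q$ and the trace vanishes on $c^4\mathcal A_1$. Apply $(*)$ to $c^4\gamma$. Since $a^2\equiv a$ modulo elements $\omega^2+\omega$, we get $\sum c^{2q^{-i}}y_i=\omega^2+\omega$ with $\omega\in F$. As $\mu$ has odd degree over $\kk((\pi))$, we have $\omega\in\kk((\pi))$, and $\omega$ has a pole of order at most $q-1<2q-3$. So the coefficient of $\pi^{3-2q}$ vanishes, which means that $c$ lies in
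$$\mathcal C=\Bigl\{c\in\F_Q:\ \sum_{i\in\Z/\ell}c^{q^{-i}}\vartheta_i=0\Bigr\}.$$
If $\mathcal C$ has codimension $j$ over $\F_q$, it follows that $|\mathcal A_1|\ge q^j$.

Raising the defining equation to the power $2q$ shows that squaring permutes $\mathcal C$. Hence all vectors $(\vartheta_i^{2^n})_i$ are orthogonal to all vectors $(c^{q^{-i}})_i$ with $c\in\mathcal C$. By Moore's determinant, the latter span a subspace of codimension $j$ in $\kk^\ell$. By Moore's determinant again, $\vartheta_0,\vartheta_0^2,\vartheta_0^4,\dots,\vartheta_0^{2^j}$ are linearly dependent over $\F_{2q}$. This holds for at most $(2q)^{j+1}2^j\le q^{2j+2}$ values of $\vartheta_0$. Choosing $\zeta$ with $j$ maximal, we get $q^{2j+2}\ge Q-1$.

\emph{Step 3: commutators.} Let $f\in\mathcal G$ have $U_f=1+bZ^n+\cdots$ with $b\ne0$, and let $g\in\mathcal G$ have $U_g=1+aZ+\cdots$. Then
$$\frac{g\circ f-f\circ g}{1+X}=U_f(Z)\bigl(U_g(f^2)-U_g(Z)\bigr)-U_g(Z)\bigl(U_f(g^2)-U_f(Z)\bigr).$$
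The first bracket is $ab^2Z^{2n}+\cdots$, and the second is $\sum_{j\ge1}U_f^{[j]}(Z)(a^2Z^2+\cdots)^j$. Put $n'=\min_{j\ge1}(\ord U_f^{[j]}+2j)$. Then $n<n'\le2n$, and the minimum is attained only for $j\le n$.

So the right hand side is $\psi(a)Z^{n'}+\cdots$, where $\psi$ is a non-constant polynomial of degree $\le2n$ that depends only on $f$. The commutator of $f$ and $g$ gives $\psi(a)\in\mathcal A_{n'}$. Thus $\mathcal A_n\ne0$ implies $|\mathcal A_{n'}|\ge|\mathcal A_1|/2n$. For large $Q$, starting from $n=1$, we find $J$ indices $n\le2^{J-1}$ with $|\mathcal A_n|\gg Q^{1/2}$.
\end{proof}

\section{Differential behaviour of $\lambda(t)$}

We now count the values $\ev_n(P\langle M\rangle)$ in two ways.

\begin{prop}\label{count}
For all $R$, $Q$ and $\zeta$ as in \ref{setup}, we have $N_R^{1-\alpha}\ll Q^{d(R+1)+7}$.
\end{prop}

\begin{proof}
Let $b$ be minimal with $q^b>R$, and put $B_n=\sum_{i\ge1}\ev_n(M^{[i]})X^i$. Hyperderivatives of order $1,\dots,R$ kill $\lambda^{q^b}$. So the first $R$ coefficients of $B_b$ are the hyperderivatives of $1/w_b$ with respect to $1/t$. The equations in Theorem \ref{main1} have distinct roots, so $w_b$ is separable over $\kk(\lambda)$. By Lemma \ref{heights}(4) and the chain rule, these $R$ coefficients generate a field of transcendence degree $\le d(R+1)+1$ over $\kk$. The polynomials of degree $\le R^2Q$ in them therefore form a $\kk$-space $W_1$ with $\dim W_1\ll Q^{d(R+1)+1}$.

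Next we take heights over $\kk(\lambda)$. The field $L_n=\kk(\lambda,w_n)$ contains $w_1,\dots,w_n$ and has degree $\le2^n$. From $\lambda^{q^n}/w_n=\kappa(\lambda^{q^n}/w_{n+1})$, we get $h(w_n)\le q^n$ by induction. Equation (\ref{FE}) gives $B_n=S_n\circ B_{n+1}$, where
$$S_n=\lambda^{-q^n}\kappa\bigl(\lambda^{q^n}(w_{n+1}^{-1}+X)\bigr)-w_n^{-1}$$
is invertible and $h_R(S_n)\ll q^n$. For $n\ge b$, it follows that $B_n=\Theta_n\circ B_b$ with $\Theta_n\in L_n[[X]]$ and $h_R(\Theta_n)\ll q^n$. By Lemma \ref{heights}(2), the polynomials of degree $\le RQ$ in the first $R$ coefficients of $\Theta_n$ form a $\kk$-space $W_2$ with $\dim W_2\ll Q(2q)^n$.

Let $V$ be as in Proposition \ref{mult}. The map $P\mapsto\ev_n(P\langle M\rangle)$ sends $V$ into the span of $W_1W_2$. By Lemma \ref{nonvan}, it is injective for some $n\ge b$ with $q^n\ll Q(N_RQ^3)^{1/\beta}$. Since $(1+\alpha)/\beta=\alpha$, we then have $(2q)^n=q^{n(1+\alpha)}\ll Q^5N_R^\alpha$. Hence $N_R\le\dim W_1\dim W_2\ll Q^{d(R+1)+7}N_R^\alpha$.
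\end{proof}

\begin{thm}\label{main2}
The sequence $d(r)$ is bounded if and only if $q=2$. More precisely, for all $r\ge1$:
\begin{enumerate}
\item if $q$ is odd, then $d(r)\ge(1-\alpha)r$;
\item if $q\ge4$ is even, then $d(r)\ge\frac12(1-\alpha)\log_2r-8$;
\item if $q=2$, then $d(r)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) is Proposition \ref{tate}. Let $Q\to\infty$ in Proposition \ref{count}. For even $q\ge4$, Proposition \ref{even} gives $d(2^J+1)\ge\frac12(1-\alpha)J-7$, and (2) follows. For odd $q$, Proposition \ref{odd} gives
\begin{equation}\label{asym}
d(R+1)\ge(1-\alpha)R-7 .
\end{equation}
We remove the error term by differentiating relations.

Consider the relations $P\in\kk(t)[Y_0,\dots,Y_{r-1}]$ among $\lambda^{[0]},\dots,\lambda^{[r-1]}$, and their gradients at this point. Since $\kk((t))/\kk(t)$ is separable, the gradients span a space of dimension $r-d(r)$. Let $I\subseteq[0,r)$ be the set of positions at which some gradient has its last non-zero entry. Gaussian elimination shows that $|I|=r-d(r)$.

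Take $i\in I$ with a corresponding relation $P$. Substitute $t+X$ for $t$ and $\sum_k\binom{j+k}jY_{j+k}X^k$ for $Y_j$, and let $P_n$ be the coefficient of $X^n$. This is a relation among $\lambda^{[0]},\dots,\lambda^{[r+n-1]}$. At our point,
$$\frac{\partial P_n}{\partial Y_m}=\sum_{j\le i}\binom mj\Bigl(\frac{\partial P}{\partial Y_j}\Bigr)^{[n+j-m]},$$
where terms of negative order are zero. This vanishes for $m>n+i$ and equals $\binom mi\partial P/\partial Y_i$ for $m=n+i$. Put
$$\mathcal U=\Bigl\{m\ge0:\ \binom mi\not\equiv0 \bmod p\ \text{ for some } i\in I\Bigr\}.$$
The Jacobian criterion gives $d(R+r)\le R+r-|\mathcal U\cap[0,R)|$. By (\ref{asym}), the periodic set $\mathcal U$ has density at most $\alpha$.

Choose $a$ with $p^a\ge r$, and identify $[0,p^a)$ with $\{0,\dots,p-1\}^a$ by means of digits. By Lucas's theorem, $\mathcal U$ has period $p^a$ and is upward closed for the product order. The set $[0,r)$ is downward closed. In a product of finite chains with the uniform measure, two such sets are negatively correlated \cite{FKG}. Hence $|I|\le|\mathcal U\cap[0,r)|\le\alpha r$, which is (1).
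\end{proof}

\begin{cor}\label{noade}
Let $q$ be odd. The series $t,\lambda,\lambda^{[1]},\dots,\lambda^{[r-1]}$ are algebraically independent if $r<\log_2q$. The same holds if every $i<r$, with $p$-adic digits $i_j$, satisfies $\prod_j(1-i_j/p)>\alpha$. In particular, $\lambda(t)$ satisfies no algebraic differential equation of order $<(1-\alpha)p$, and for $q\ge7$ none of order $\le3$.
\end{cor}

\begin{proof}
In the proof above, $|I|\le\alpha r$, which gives the first claim. If $i\in I$, then $\mathcal U$ has density at least $\prod(1-i_j/p)$, which gives the second. For $i\le3$, this product is at least $1/3$, $2/5$ and $4/7$ for $p=3$, $p=5$ and $p\ge7$, respectively. These numbers exceed $\alpha$ for $q\ge9$, $q\ge25$ and $q\ge7$.
\end{proof}

\begin{rem}
For $p=2$, Theorem \ref{main1} shows that $\lambda/t$ is a square. So $\lambda^{[2i+1]}=\lambda^{[2i]}/t$, and $d(r)\le\lceil r/2\rceil$. For odd $p$, we know of no relation at all, and Propositions \ref{mult} and \ref{odd} show that the functions $M^{[1]},M^{[2]},\dots$ are algebraically independent over $\kk$. The loss in passing to their values comes from the factor $(2q)^n$ in $\dim W_2$, which we have not been able to remove. Whether $d(r)=r$ for all $r$ remains open.
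\end{rem}

\end{document}
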